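\documentclass{amsart}
\usepackage{amssymb,times}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\bs{\backslash}
\newcommand{\eps}{\varepsilon}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Gcal{{\mathcal G}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\Qcal{{\mathcal Q}}
\def\Mbar{\overline{\mathcal M}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PL{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Automorphic forms on the ball quotient of plane quartics]{Zeros and poles of automorphic forms on the ball quotient of plane quartics}
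\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Looijenga identified invariants of ternary quartics with meromorphic automorphic forms on the complex $6$-ball. We extend this to forms with a character and give the dimension of the space of forms of any weight and with any prescribed orders along the mirrors. We also show that every principal part along the hyperelliptic mirrors occurs and that the holomorphic forms make up a Gorenstein algebra.
\end{abstract}
\maketitle

\section{Background and aim}
One reason why the identification of the invariants of plane cubics with $\CC[E_4,E_6]$ is so useful is that it allows us to count. The modular forms with a character are obtained by adjoining a root of the discriminant, and the order of a form at the cusp is the power of the discriminant that divides it. So we know at once how many forms there are of a given weight, character and order.

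For plane quartics the upper half plane is replaced by a complex $6$-ball with an arithmetic group $\G$, found by Kond\=o \cite{kondo}. This group has two kinds of mirrors, nodal and hyperelliptic. Looijenga \cite[Theorem 4.6]{looij} proved that the $\G$-automorphic forms with poles along the hyperelliptic mirrors form an algebra of invariants of quartics. His theorem does not say which poles occur, or how many of these forms are holomorphic. Nor can this be settled by dividing by some invariant, because invariant theory contracts the polar divisor to a single point, that of the double conic.

Our aim is to supply this finer information. Let $R$ be the algebra of $\SL(3,\CC)$-invariants of ternary quartics, $\Delta\in R$ the discriminant and $\G_1\subset\G$ the kernel of the determinant. We prove the following.
\begin{enumerate}
\item[(a)] The $\G_1$-automorphic forms with poles along the hyperelliptic mirrors make up the algebra $R[\Delta^{1/4}]$, in which $R$ is the algebra of $\G$-invariants (Proposition \ref{prop:char}). This answers Question 4.7 of \cite{looij}, in the negative.
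\item[(b)] The Laurent coefficients of an element of $R$ along a hyperelliptic mirror are invariants of binary octics. The principal part and the constant term can be prescribed freely, and this range is optimal (Theorem \ref{thm:ML}).
\item[(c)] The holomorphic $\G_1$-automorphic forms make up a Gorenstein algebra, whose Hilbert series we give (Theorem \ref{thm:hol}).
\item[(d)] For every weight and all prescribed orders, positive or negative, along the two kinds of mirrors, the dimension of the space of automorphic forms is given by an explicit formula (Theorem \ref{thm:dim}).
\end{enumerate}
The last statement is the main result. It also gives the number of Siegel modular forms of degree three of any weight and any order of vanishing at infinity (Corollary \ref{cor:siegel}).

The proofs take place on the moduli space of stable curves of genus three and build on several earlier works. Hyeon and Lee \cite{hl} recognized the Baily-Borel compactification of the ball quotient as a log canonical model of that space. Cl\'ery, Faber and van der Geer \cite{cfg3} showed that Siegel modular forms with a given order at infinity correspond to invariants with a given order at the double conic; these are the spaces whose dimensions we compute. When no vanishing is imposed, the number of Siegel modular forms was found by Tsuyumine \cite{tsuyumine} (see also Runge \cite{runge}), and this determines the number of cusp forms. We do not use that formula, so it serves as a check. The idea of restricting to the hyperelliptic locus goes back to Igusa \cite{igusa67} and Tsuyumine. Recently Cl\'ery and van der Geer \cite{cg} combined it with Kawamata-Viehweg vanishing and a filtration along the divisor of elliptic tails in order to determine the ring of hyperelliptic modular forms of genus three. The same tools appear below, applied to a two-parameter family of line bundles on the whole moduli space.

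\section{The ball quotient and its automorphic forms}

\subsection*{Two algebras of invariants}
Let $\Qcal$ be the space of ternary quartic forms, so that $R=\CC[\Qcal]^{\SL(3,\CC)}$. We write $R_k$ for the space of invariants of degree $3k$; thus $\Delta\in R_9$. Let $S=\bigoplus S_m$ be the algebra of $\SL(2,\CC)$-invariants of binary octics, graded by degree. The algebras $R$ and $S$ are factorial and Cohen-Macaulay \cite{hr}, of dimension $7$ and $6$. Their Hilbert series are due to Shioda \cite{shioda} (see also \cite{dixmier}):
\[
R(t)=\frac{N(t)+t^{25}N(1/t)}{(1-t^9)\prod_{i=1}^6(1-t^i)},\qquad
S(t)=\frac{1+t^8+t^9+t^{10}+t^{18}}{\prod_{i=2}^7(1-t^i)},
\]
where $N(t)=1+t^3+t^4+t^5+2t^6+3t^7+2t^8+3t^9+4t^{10}+3t^{11}+4t^{12}$.

For $f\in R_k$, let $\nu(f)$ be the order at $t=0$ of $f(Q^2+tG)$, where $Q$ is a general quadratic form and $G$ a general quartic form. For $k,m\in\ZZ$ we put
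\[
R_k^m:=\{f\in R_k:\nu(f)\ge m\},\qquad d(k,m):=\dim R_k^m .
\]
We denote by $p_{a_1,\dots,a_l}(n)$ the coefficient of $t^n$ in $\prod_i(1-t^{a_i})^{-1}$. It is a quasi-polynomial in $n$ for $n\ge0$, and it is zero for $n<0$.

\subsection*{The period map}
Let $(V,h)$ be the Hermitian space of signature $(1,6)$ spanned by Kond\=o's lattice over $\ZZ[\sqrt{-1}]$, let $\G$ be the unitary group of that lattice, and let $V_+\subset V$ be defined by $h(z,z)>0$. We have $\G=\mu_4\times\G_1$, where $\mu_4$ is the group of scalars. A \emph{mirror} is a hyperplane orthogonal to a lattice vector $v$ with $h(v,v)=-2$. It is \emph{hyperelliptic} if $v$ spans an orthogonal direct summand of the lattice and \emph{nodal} otherwise. The pointwise stabilizer of a mirror in $\G$ is cyclic of order four, and so is that of its projectivization in $\G/\mu_4$. Let $V_\Hcal\subset V_+$ be the complement of the hyperelliptic mirrors. A function on $V_\Hcal$ has \emph{weight} $w$ if it is homogeneous of degree $-w$.

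Let $\Qcal^{\rm s}\subset\Qcal$ be the stable locus. Its complement has codimension $>1$, and the complement of $\SL(3,\CC)\bs\Qcal^{\rm s}$ in $\spec R$ has dimension two. The periods of the K3 surface $T^4=F$ define a map $P:\SL(3,\CC)\bs\Qcal^{\rm s}\to\G\bs V_\Hcal$. We use the following facts; see \cite{kondo}, \cite{kondo2} and \cite[\S4]{looij}, and for the last one also \cite{art} and \cite{hl}.
\begin{enumerate}
\item[(P1)] $\G$ is transitive on the mirrors of either kind, and distinct hyperelliptic mirrors do not meet in $V_+$.
\item[(P2)] We have $P(\tau^4F)=\tau^{-3}P(F)$ for $\tau\in\CC^\times$, and $P$ becomes an isomorphism after projectivization. The singular quartics correspond to the nodal mirrors.
\item[(P3)] On the smooth quartics this isomorphism extends to an open embedding of the coarse moduli space $M_3$ in $\G\bs\PP(V_+)$, which takes the hyperelliptic locus into the image of the hyperelliptic mirrors.
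\end{enumerate}
If a smooth quartic has no automorphisms, then by the Torelli theorem for K3 surfaces the $\G$-stabilizer of its period line is $\mu_4$. The smooth quartics with automorphisms have codimension two. Hence the mirrors are the only ramification divisors of $V_+\to\G\bs V_+$ and of $\PP(V_+)\to\G\bs\PP(V_+)$.

We need Looijenga's theorem in the following form.

\begin{proposition}\label{prop:looij}
The map $P$ is an isomorphism. It identifies $R_k$ with the space of $\G$-invariant holomorphic functions of weight $4k$ on $V_\Hcal$, and these functions are meromorphic on $V_+$.
\end{proposition}
\begin{proof}
Let $\tau\in\CC^\times$ act on the source of $P$ by $\tau^4$ and on its target by $\tau^{-3}$. The generic stabilizer is given by $\tau^4\in\mu_3$ in the source and by $\tau^3\in\mu_4$ in the target, so it is $\mu_{12}$ in both. By (P2), $P$ is therefore surjective with finite fibers and generically injective. As its target is normal, it is an isomorphism. A homogeneous holomorphic function on $\Qcal^{\rm s}$ extends to $\Qcal$ and hence is a polynomial, and by (P2) weight $4k$ corresponds to degree $3k$. The last assertion is \cite[Corollary 3.5]{looij}.
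\end{proof}

In \cite{looij} the theorem is stated for the invariants of $\mu_4\times\SL(3,\CC)$, with degrees multiplied by three. This agrees with the above if both $\mu_4$ and the grading are taken from the scalars acting on $\CC^3$ rather than on $\Qcal$; the group $\mu_4$ then acts trivially on $\Qcal$.

\subsection*{The order along a hyperelliptic mirror}
Let $\Mbar_3$ be the stack of stable curves of genus three, with its classes $\lambda,\delta_0,\delta_1$. We use additive notation for line bundles and denote a boundary divisor and its class by the same symbol. The closure $\Ecal$ of the hyperelliptic locus is a smooth divisor of class
\[
\eps=9\lambda-\delta_0-3\delta_1 ,
\]
and the canonical class of $\Mbar_3$ is $13\lambda-2\delta_0-2\delta_1$ \cite{hm}. The map to the coarse space is ramified in codimension one along $\Ecal$ and $\delta_1$ only, with index two. So the canonical class of the coarse space is
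\begin{equation}\label{eq:K}
K=4\lambda-\delta_0 .
\end{equation}
Up to codimension two, the complement of $\Ecal\cup\delta_1$ is the stack of plane quartics, and the sections of $k\lambda$ over it are the elements of $R_k$. According to \cite[\S11]{cfg3}, the section defined by $f\in R_k$ satisfies
\begin{equation}\label{eq:order}
\operatorname{ord}_\Ecal(f)=2\nu(f)-3k .
\end{equation}
(In the family $Q^2+s^2G$, the parameter $s$ is transversal to $\Ecal$ and each of the three standard differentials has a simple pole in $s$.) Since $\eps=9\lambda$ away from the boundary, $\Delta$ has order one along $\Ecal$, and so $\nu(\Delta)=14$.

\begin{lemma}\label{lemma:order}
A nonzero $f\in R_k$ has order $4(\nu(f)-k)$ along the hyperelliptic mirrors.
\end{lemma}
\begin{proof}
We compute in the rational class group of $M_3$, which is $\QQ\lambda\neq0$. The hyperelliptic divisor $E$ of this coarse space has class $18\lambda$. Let $L$ be the class of the bundle of automorphic forms of weight one. The canonical bundle of the ball has weight $7$, so that $7L=K+\frac34E$ by (P3). This gives $4L=10\lambda$. Let $b$ be the order in question and $Z$ the closure in $M_3$ of the divisor of $f$ on $M_3-E$. Then
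\[
10k\lambda=Z+\tfrac b4E,\qquad k\lambda=Z+\bigl(\nu(f)-\tfrac32k\bigr)E,
\]
the latter by \eqref{eq:order}. Subtraction yields $\frac k2=\frac b4-\nu(f)+\frac32k$.
\end{proof}

\subsection*{Forms with a character}
By a \emph{form} we mean a homogeneous meromorphic function on $V_+$ that is holomorphic off the mirrors and transforms under $\G$ by a character of finite order. A $\G_1$-invariant function of weight $w$ has character $\det^w$. Its order along any mirror is therefore congruent to $w$ modulo $4$. For integers $a\equiv b\equiv w\pmod 4$, let $A_w(a,b)$ be the space of $\G_1$-invariant forms of weight $w$ that have order $\ge a$ along the nodal mirrors and order $\ge b$ along the hyperelliptic mirrors.

Forms whose divisor is supported on the mirrors were obtained by Kond\=o \cite{kondo2} from Borcherds products. The one that we need comes directly from the discriminant.

\begin{proposition}\label{prop:char}
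There is a holomorphic form $\Psi$ of weight $9$ and character $\det$ with $\Psi^4=\Delta$. It has order $1$ along the nodal mirrors and order $5$ along the hyperelliptic mirrors. Every form is the product of an integral power of $\Psi$ and an element of $R$, and
\begin{equation}\label{eq:dict}
A_w(a,b)=\Psi^aR_k^m,\quad\text{where}\quad k=\frac{w-9a}4,\quad m=\frac{w+b-14a}4 .
\end{equation}
In particular, the $\G_1$-invariant forms that are holomorphic on $V_\Hcal$ span $R[\Psi]$, which is free of rank four over $R$.
\end{proposition}
\begin{proof}
As $\Delta$ is a prime element of $R$, it has order $4$ along the nodal mirrors. By Lemma \ref{lemma:order} it has order $20$ along the hyperelliptic ones, and it has no other zeros. Its weight is $36$ and the ball is simply connected, so it has a holomorphic fourth root $\Psi$ of weight $9$. The character $\chi$ of $\Psi$ satisfies $\chi^4=1$.

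Let $\phi$ be a nonzero form, of order $a$ along the nodal mirrors, and put $\phi_0=\phi/\Psi^a$. Some power $\phi_0^e$ lies in $R$ by Proposition \ref{prop:looij}. It is prime to $\Delta$, and $\Delta=0$ is the only branch divisor of $V_\Hcal\to\spec R$. So the divisor of $\phi_0^e$ in $\spec R$ is divisible by $e$. Since $R$ is factorial with constant units, it follows that $\phi_0\in R$. Now \eqref{eq:dict} follows from Lemma \ref{lemma:order}.

The Jacobian determinant of seven algebraically independent homogeneous elements of $R$, taken with respect to linear coordinates on $V$, is a nonzero form of character $\det^{-1}$. Hence $\det^{-1}=\chi^a$ for some $a$. The characters $\chi$ and $\det$ agree on a reflection of order four in a nodal mirror. So $a\equiv-1\pmod4$ and $\chi=\det$.
\end{proof}

\begin{remark}
Question 4.7 of \cite{looij} suggests that $R$ is the algebra attached to $\G_1$, and asks whether the Gaussian lattice of a smooth quartic $F$ has a canonical generator of its top exterior power. Such generators correspond to markings of the lattice modulo $\G_1$, and $\Psi$ matches these bijectively with the fourth roots of $\Delta(F)$. So no choice of generator depends continuously on $F$.
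\end{remark}

\section{Line bundles on the moduli space of genus three curves}

We shall use Kawamata-Viehweg vanishing as follows. Consider a smooth proper Deligne-Mumford stack whose coarse space $X$ is projective, and a line bundle $D$ on which the stabilizers in codimension $\le1$ act trivially. Then $X$ has quotient singularities, and $D$ comes from a Weil divisor class on $X$ with the same cohomology. By \cite[Theorem 1-2-5 and Remark 1-2-6]{kmm}, $D$ has no higher cohomology if $D-K_X$ is nef and big, and it has no higher direct images under a birational morphism $\varphi$ if $D-K_X$ is $\varphi$-nef. The condition on stabilizers will always hold, because those that occur are generated by involutions of curves not in $\delta_0$, and our bundles are squares away from $\delta_0$.

\subsection*{Sections and vanishing}
The classes
\[
\lambda,\qquad \alpha:=12\lambda-\delta_0,\qquad \beta:=10\lambda-\delta_0-2\delta_1
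\]
span the nef cone of $\Mbar_3$ \cite{faber}, and $\lambda$ is big. For integers $k,m,q$ we define
\begin{align*}
D(k,m,q)&:=k\lambda+(3k-2m)\eps+(k-2q)\delta_1\\
&\phantom{:}=(28k-18m)\lambda-(3k-2m)\delta_0-2(4k-3m+q)\delta_1\\
&\phantom{:}=2q\lambda+(m-k-q)\alpha+(4k-3m+q)\beta .
\end{align*}

\begin{lemma}\label{lemma:sections}
Put $q_0=\max(0,3m-4k)$.
\begin{enumerate}
\item[(i)] If $q\le q_0$, then $H^0(\Mbar_3,D(k,m,q))=R_k^m$.
\item[(ii)] If $q_0\le q<m-k$, then $D(k,m,q)$ has no higher cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:order} and the first expression for $D(k,m,q)$, its space of sections over the complement of $\delta_1$ is $R_k^m$. The divisor $\delta_1$ is covered by two families of complete curves. In the first one the elliptic tail varies; there $\alpha$ and $\beta$ have degree zero and $\lambda$ has positive degree. In the second one the node moves on a fixed curve of genus two; there $\lambda$ and $\alpha$ have degree zero and $\beta$ has positive degree. For $q\in\frac12\ZZ$ with $q<q_0$, the third expression shows that $D(k,m,q)$ is negative on one of these families. All its sections then vanish on $\delta_1$, and so are sections of $D(k,m,q+\frac12)$. This proves (i).

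By \eqref{eq:K} we have $K=\alpha-8\lambda$. Under the hypothesis of (ii), the class
\[
D(k,m,q)-K=(2q+8)\lambda+(m-k-q-1)\alpha+(4k-3m+q)\beta
\]
is therefore nef and big.
\end{proof}

Suppose that $n:=3k-2m\ge0$ and take $q=3m-4k$. Then $D(k,m,q)=(k+9n)\lambda-n\delta_0$. Since the sections of an even multiple of $\lambda$ are Siegel modular forms, we recover the scalar case of \cite[Theorem 11.6]{cfg3}:
\begin{equation}\label{eq:siegel}
R_k^m\cong\left\{\begin{array}{l}\text{Siegel modular forms of degree three and weight $k+9n$}\\ \text{that vanish to order $\ge n$ at infinity}\end{array}\right\}.
\end{equation}
The case $n=0$ takes care of large $m$.

\begin{lemma}\label{lemma:large}
The difference $d(k,m)-d(k-9,m-14)$ equals $0$ if $2m>3k$, and equals $p_{4,6,10,12}(k)$ if $2m=3k$.
\end{lemma}
\begin{proof}
The multiples of $\Delta$ in $R_k^m$ form the subspace $\Delta R_{k-9}^{m-14}$. If $2m>3k$ and $f\in R_k^m$, then $f^2\in R_{2k}^{3k}$ is a Siegel modular form that vanishes on the hyperelliptic locus. That locus is the divisor of the Siegel modular form $\Delta^2$, which is a multiple of Igusa's $\chi_{18}$ \cite{igusa67}. So $\Delta$ divides $f$.

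If $2m=3k$, then $R_k^m$ is the space of all Siegel modular forms of the even weight $k$, and the multiples of $\Delta$ are the cusp forms. The quotient is the image of the Siegel operator. The forms of degree two and even weight are freely generated by the Eisenstein series of weights $4,6,10,12$ \cite{igusa62}. All four lift to degree three, the first as the theta series of $E_8$ and the others as Eisenstein series. So that image has dimension $p_{4,6,10,12}(k)$.
\end{proof}

\subsection*{The hyperelliptic divisor}
The coarse space of $\Ecal$ is $\overline M_{0,8}/\mathfrak S_8$. The boundary of $\Ecal$ consists of divisors $\xi_0$, $\delta_1$, $\xi_1$, along which two, three and four branch points come together. On $\Ecal$ we have $\delta_0=\xi_0+2\xi_1$ and $28\lambda=3\xi_0+8\xi_1+8\delta_1$ \cite{ch}, and the Picard group is torsion free \cite{cornalba}. It follows that on $\Ecal$
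\begin{equation}\label{eq:onE}
14\beta=\xi_0+12\xi_1+12\delta_1,\quad \alpha=4\beta-2\xi_1,\quad D(k,m,0)=m\beta-2(m-k)\xi_1 .
\end{equation}
For $r\ge0$ we put
\[
\ell(r):=\sum_{e=0}^{r-1}\binom{p_{2,3,4}(e)+1}{2}.
\]

\begin{lemma}\label{lemma:hyp}
Let $m,r\ge0$. Then
\begin{enumerate}
\item[(i)] $H^0(\Ecal,m\beta+r\xi_1)=S_m$ and $H^1(\Ecal,m\beta+r\xi_1)=0$,
\item[(ii)] $\chi(\Ecal,m\beta-r\xi_1)=\dim S_m-\ell(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be the natural birational morphism from the coarse space of $\Ecal$ to $Y:=\proj S$. Its exceptional divisors are $\delta_1$ and $\xi_1$, and $\xi_1$ is the fiber over the point $\infty$ defined by the octic $X_0^4X_1^4$. The class group of $Y$ is freely generated by $\Ocal(1)$, because $\PL(2,\CC)$ acts freely in codimension one on the projective space of octics. The discriminant has degree $14$, and its divisor pulls back to $\xi_0+12\xi_1+12\delta_1$: along a transversal to $\xi_1$ with parameter $t$, four roots have mutual distances of order $t$, and along a transversal to $\delta_1$, three roots have mutual distances of order $t^2$. So by \eqref{eq:onE}, $\beta$ pushes forward to $\Ocal(1)$ and is its pull-back as a $\QQ$-divisor class (compare \cite[Remark 3.6]{cg}). Hence $\varphi_*(m\beta)=\Ocal_Y(m)$.

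The only divisor of $\Ecal$ along which the stabilizer is larger than the generic one is $\delta_1$. By adjunction, the canonical class of the coarse space is therefore
\[
(13\lambda-2\delta_0-2\delta_1)+\eps-\delta_1=3\beta-8\lambda .
\]
If we subtract this from $m\beta-r\xi_1$, we get a class that is numerically equivalent to $\frac r2\alpha+8\lambda$ over $Y$, and so is $\varphi$-nef. Thus $m\beta-r\xi_1$ has no higher direct images. Moreover, $\Ocal_Y(m)$ has no higher cohomology, as $S$ is Cohen-Macaulay and $S(t)$ has negative degree.

On the exceptional divisor $\xi_1$, the class $\beta$ is numerically trivial, whereas $-\xi_1$ is nef and not numerically trivial. So $m\beta+r\xi_1$ has no sections on $\xi_1$ if $r>0$. It follows that $H^0(\Ecal,m\beta+r\xi_1)=S_m$ for all $r\ge 0$, and that $H^1(\Ecal,m\beta+r\xi_1)$ injects in
\[
\varinjlim_r H^1(\Ecal,m\beta+r\xi_1)=H^1(Y-\{\infty\},\Ocal(m)).
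\]
The last group vanishes, since $S$ is Cohen-Macaulay and $\infty$ has codimension five. This proves (i).

The invariants of degree $2$ and $3$ do not vanish on $X_0^4X_1^4$, so that $\Ocal_Y(m)$ is invertible at $\infty$. For (ii) it is thus enough to show that the functions of order $\ge r$ along $\xi_1$ form an ideal of colength $\ell(r)$ in $\Ocal_{Y,\infty}$. A slice to the orbit of $X_0^4X_1^4$ in projective space is
\[
X_0^4X_1^4+\sum_{i=2}^4\bigl(a_iX_0^{4-i}X_1^{4+i}+b_iX_0^{4+i}X_1^{4-i}\bigr).
\]
The stabilizer is generated by a torus, for which $a_i$ and $b_i$ have weights $i$ and $-i$, and an involution which exchanges $a_i$ and $b_i$. Let $P_e$ be the part of weight $e$ of $\CC[a_2,a_3,a_4]$. By Luna's slice theorem, the completion of $\Ocal_{Y,\infty}$ is $\prod_e\sym^2P_e$. For general $(a_i,b_i)$, the arc $(t^ia_i,b_i)$ meets $\xi_1$ transversally in a general point. So the ideal in question is $\prod_{e\ge r}\sym^2P_e$, and its colength is $\ell(r)$.
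\end{proof}

We have $D(k,m+1,0)=D(k,m,0)-2\eps$. The hyperelliptic involution acts trivially on $D(k,m,0)|_\Ecal$ and by $-1$ on the conormal bundle of $\Ecal$. So the restrictions of $D(k,m,0)$ to $2\Ecal$ and to $\Ecal$ have the same cohomology, and we get a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i(D(k,m+1,0))\to H^i(D(k,m,0))\to H^i(\Ecal,m\beta-2(m-k)\xi_1)\to\cdots.
\end{equation}
In particular, $R_k^m/R_k^{m+1}$ embeds in $S_m$ for every $m\ge 0$.

\begin{proposition}\label{prop:lead}
The embedding $R_k^m/R_k^{m+1}\to S_m$ is bijective for $0\le m\le k$. It is not surjective for $m=k+1\ge2$.
\end{proposition}
\begin{proof}
If $k\ge3$, then $H^1(D(k,k+1,0))=0$ by Lemma \ref{lemma:sections}(ii). Descending induction with \eqref{eq:les} and Lemma \ref{lemma:hyp}(i) gives $H^1(D(k,m,0))=0$ for $0\le m\le k+1$, and the first assertion follows. If $k\le2$, then $R_k^{k+1}=0$ by Lemma \ref{lemma:large}, and the Hilbert series show that $\dim R_k=\sum_{m\le k}\dim S_m$. So the embeddings are bijective in that case as well.

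For $m=k+1$ the image consists of invariants that vanish at $\infty$. In every degree $\ge2$ there is an invariant that does not.
\end{proof}

\subsection*{Elliptic tails}
If $3m>4k$, then Lemma \ref{lemma:sections}(ii) requires us to subtract a multiple of $\delta_1$. To find the effect of this on the Euler characteristic we need two computations in lower genus. On $\Mbar_{1,2}$ and $\Mbar_{2,1}$ we write $\delta_1$ for the divisor of curves with an unmarked elliptic tail, and $\psi$ for the cotangent class at a marked point. On $\Mbar_{1,2}$ both cotangent classes equal $\lambda+\delta_1$. For $j\in\ZZ$, let $\rho(j)$ be the integer nearest to $(j+3)^2/12$, and put
\[
\kappa(s,j):=p_{2,3,4,5,6}(6s+2j)-p_{1,2,3,4,5}(4s+j-1)+p_{1,2,2,3,4}(2s-3).
\]

\begin{lemma}\label{lemma:lower}
We have $\chi(\Mbar_{1,2},2j\psi)=\rho(j)$ for all $j\in\ZZ$, and
\[
\chi\bigl(\Mbar_{2,1},2s(\lambda+\delta_1)+2j\psi\bigr)=\kappa(s,j)\quad\text{for $s\ge1$ and $j\ge-s$.}
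\]
\end{lemma}
\begin{proof}
A multiple of $\psi$ is a line bundle on the coarse space, so both Euler characteristics are quasi-polynomials in $j\in\ZZ$. The right hand sides are quasi-polynomials in $j$ in the stated ranges. We may therefore assume that $j\ge1$.

The stack $\Mbar_{1,2}$ is the universal curve over $\Mbar_{1,1}$, with zero section $\delta_1$. The bundle $2j\lambda+2j\delta_1$ has no higher direct image. Its direct image is filtered by pole order, with quotients $(2j-e)\lambda$ for $e=0,2,3,\dots,2j$. So its Euler characteristic is the number of monomials in $E_4,E_6$ of weight $\le2j$, which is $p_{1,2,3}(j)=\rho(j)$.

On $\Mbar_{2,1}$ we have $\delta_0=10\lambda-2\delta_1$, and the canonical class is $13\lambda+\psi-2\delta_0-2\delta_1$. The map to the coarse space ramifies with index two along $\delta_1$ and along the Weierstrass divisor, whose class is $3\psi-\lambda-\delta_1$ \cite{eh}. So the coarse space has canonical class $2(\lambda+\delta_1)-8\lambda-2\psi$. The classes $\lambda$ and $2(\lambda+\delta_1)=12\lambda-\delta_0$ are nef, and $\psi$ is nef and big. Hence our bundle has no higher cohomology.

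This bundle has degree zero on the curves in which an elliptic tail varies, whereas $\delta_1$ has negative degree on them. As in Lemma \ref{lemma:sections}, every section over the complement of $\delta_1$ therefore extends. These sections are those of $\sym^{2j}\mathbb E\otimes(\det\mathbb E)^{2s}$ over $\Mbar_2-\delta_1$, where $\mathbb E$ is the Hodge bundle; in other words, they are the covariants of the binary sextic of degree $g=2s+j$ and order $2j$ \cite{cfg2}. By the Cayley-Sylvester formula, their number is the coefficient of $t^{3g-j}$ in
\[
(1-t)\prod_{i=1}^6\frac{1-t^{g+i}}{1-t^i}=\sum_{i=0}^6\frac{(-1)^i\,t^{ig+i(i+1)/2}\,(1-t)}{(t)_i\,(t)_{6-i}},
\]
where $(t)_i=(1-t)\cdots(1-t^i)$. Only $i=0,1,2$ contribute, and they give the three terms of $\kappa(s,j)$.
\end{proof}

Given $k$ and $m$, put $q=3m-4k$. Let $i_1,\dots,i_c$ be the halves of the weights of the monomials in $E_4,E_6$ of weight $<2q$. So these are the terms $<q$ of the sequence $0,2,3,4,5,6,6,7,8,8,\dots$, in which $i$ occurs $p_{2,3}(i)$ times. We define
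\begin{equation}\label{eq:theta}
\theta(k,m):=\sum_{u=1}^c\kappa(m-k,i_u-q)-\sum_{1\le u<v\le c}\rho(i_u+i_v-q)+\binom c3 .
\end{equation}
If $q\le0$, then $c=0$ and $\theta(k,m)=0$.

\begin{proposition}\label{prop:tails}
If $q=3m-4k>0$ and $2m<3k$, then
\[
\chi(D(k,m,q))=\chi(D(k,m,0))-\theta(k,m).
\]
\end{proposition}
\begin{proof}
Put $s=m-k$, so that $0<q<s$, and $D=D(k,m,0)=s\alpha-q\beta$. The divisor $\delta_1$ has normal crossings, with at most three branches through a point. If $t_1,t_2,\dots$ are local equations of the branches, then the tensor product of the complexes $\Ocal\to\Ocal/(t_i^{2q})$ is a resolution of $\Ocal(-2q\delta_1)$. These resolutions glue to an exact sequence
\[
0\to\Ocal(-2q\delta_1)\to\Ocal\to\Fcal_1\to\Fcal_2\to\Fcal_3\to0 .
\]
We show that $\chi(\Fcal_l(D))$ is, up to sign, the $l$th term of \eqref{eq:theta}.

The stable curves with a distinguished set of $l$ separating nodes form the stack $(\Mbar_{3-l,l}\times\Mbar_{1,1}^{\,l})/\mathfrak S_l$. The conormal bundle of the $i$th branch is $\psi_i+\lambda_i$, where $\lambda_i$ is the Hodge class of the $i$th tail. We filter $\Fcal_l(D)$ by total degree in the equations of the $l$ branches. The associated graded sheaf is the direct image of
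\begin{equation}\label{eq:graded}
\operatorname{sign}\otimes\bigoplus_{0\le e_1,\dots,e_l<2q}\Ocal\Bigl(D+\sum_i e_i(\psi_i+\lambda_i)\Bigr).
\end{equation}
The sign character of $\mathfrak S_l$ appears because a permutation moves terms of degree one in the tensor product.

On each factor, $\lambda$ and $\delta_0$ restrict to the classes of the same name, and $\delta_1$ restricts to the class of that name (zero on $\Mbar_{1,1}$) minus the sum of the cotangent classes. In genus one we have $\delta_0=12\lambda$. We find that $\alpha$ and $\beta$ are trivial on $\Mbar_{1,1}$, that $(\alpha,\beta)=(0,2\psi)$ on $\Mbar_{1,2}$, and that $(\alpha,\beta)=(2\lambda+2\delta_1,2\psi)$ on $\Mbar_{2,1}$. So in the K\"unneth formula for a summand of \eqref{eq:graded}, the $i$th tail contributes the space of elliptic modular forms of weight $e_i$, in cohomological degree zero. In particular, we may assume that all $e_i$ are even.

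Suppose that a transposition $\sigma$ fixes $(e_1,\dots,e_l)$. It acts trivially on the coarse space of $\Mbar_{3-l,l}$. So on the cohomology of $D+\sum e_i(\psi_i+\lambda_i)$ it acts by exchanging two tensor factors, up to an overall sign. We can read off that sign at a general curve with two isomorphic tails, where $\sigma$ is induced by an involution of the curve. Near this point the bundle is the square of a $\sigma$-equivariant line bundle, and so the sign is $+1$.

Taking $\mathfrak S_l$-invariants in \eqref{eq:graded} thus leaves one contribution for every set of $l$ distinct monomials in $E_4,E_6$ of weight $<2q$. For $l=1$ this contribution is the Euler characteristic of $2s(\lambda+\delta_1)+2(i_u-q)\psi$ on $\Mbar_{2,1}$, for $l=2$ it is that of $2(i_u+i_v-q)\psi$ on $\Mbar_{1,2}$, and for $l=3$ it is $1$. Lemma \ref{lemma:lower} completes the proof.
\end{proof}

\section{Automorphic forms with prescribed zeros and poles}

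\subsection*{Principal parts}
Fix a hyperelliptic mirror $H=v^\perp$, with stabilizer $\G_H$, and write a point of $V$ as $y+xv$ with $y\in H$ and $x\in\CC$. The group $\G_H$ acts on $x$ through $\mu_4$ and contains the reflections in $H$. By (P1) and Lemma \ref{lemma:order}, any $f\in R_k$ has a Laurent expansion
\[
f(y+xv)=\sum_{m\ge\nu(f)}f_m(y)\,x^{4(m-k)}
\]
near $H_+:=H\cap V_+$, in which $f_m$ is a holomorphic $\G_H$-automorphic form of weight $4m$ on $H_+$.

These coefficients may be regarded as invariants of binary octics, in accordance with the Deligne-Mostow uniformization of eight points on a line. We can see this directly. The algebra of holomorphic $\G$-automorphic forms is $A^\G=\bigoplus_kR_k^k$. Its image under restriction to $H_+$ is $\bigoplus_kR_k^k/R_k^{k+1}$, which by Proposition \ref{prop:lead} is the algebra $\bigoplus_kH^0(\Ecal,k\beta)=S$. The algebra of all $\G_H$-automorphic forms is the normalization of this image \cite[\S3]{looij}, and $S$ is normal. So the $\G_H$-automorphic forms of weight $4m$ are identified with $S_m$.

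\begin{theorem}\label{thm:ML}
For every $k\ge0$, the map
\[
R_k\to S_0\oplus S_1\oplus\dots\oplus S_k,\qquad f\mapsto(f_0,f_1,\dots,f_k),
\]
which assigns to a form its principal part and its constant term, is surjective. For $k\ge1$ surjectivity fails if $f_{k+1}\in S_{k+1}$ is included.
\end{theorem}
\begin{proof}
The kernel of $f\mapsto(f_0,\dots,f_n)$ is $R_k^{n+1}$. By Proposition \ref{prop:lead}, its codimension equals $\sum_{m\le n}\dim S_m$ for $n=k$ and is smaller than that sum for $n=k+1\ge2$.
\end{proof}

\subsection*{The holomorphic forms}
Let $A=\bigoplus_wA_w$ be the algebra of holomorphic $\G_1$-automorphic forms. By Baily-Borel theory it is a finitely generated normal domain of dimension seven, and the complement $Z$ of $\G_1\bs V_+$ in $\spec A$ has dimension one.

\begin{theorem}\label{thm:hol}
We have $A=\bigoplus_{j=0}^3\bigoplus_k\Psi^jR_k^{k-j}$. This algebra is Gorenstein with canonical module $A(7)$, and its Hilbert series is
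\begin{multline*}
\frac{1-t^{36}}{1-t^9}\,R(t^4)-\frac{t^4(1-t^{52})}{(1-t^4)(1-t^{13})}\,S(t^4)\\
=1+t^8+t^9+2t^{12}+t^{13}+4t^{16}+t^{17}+t^{18}+6t^{20}+\cdots.
\end{multline*}
The subalgebra $A^\G$ is Cohen-Macaulay, with Hilbert series $R(t^4)-t^4S(t^4)/(1-t^4)$.
\end{theorem}
\begin{proof}
If $j\in\{0,1,2,3\}$ is the residue of $w$ modulo $4$, then $A_w=A_w(j,j)$. So the decomposition follows from \eqref{eq:dict}. By Proposition \ref{prop:lead}, the $j$th summand has Hilbert series $t^{9j}\bigl(R(t^4)-t^{4j+4}S(t^4)/(1-t^4)\bigr)$, and we sum over $j$.

We next bound the depth of $A$ along $Z$. Put $U=\G\bs V_+$. By (P1), $U_H:=\G_H\bs H_+$ is a Cartier divisor in $U$, with local equation $x^4$. The direct image on $U$ of the structure sheaf of $\G_1\bs V_+$ is the sum of the sheaves $\Gcal_j:=\Ocal_U(jU_H)$ for $0\le j\le3$. Now $U-U_H$ is open in $\spec R$, $U_H$ is open in $\spec S$, and in both cases the complement has codimension five. Since $R$ and $S$ are Cohen-Macaulay, it follows that
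\[
H^i(U-U_H,\Ocal)=H^i(U_H,\Ocal)=0\qquad(1\le i\le3).
\]
For every $j\ge0$ the coefficient of $x^{-4(j+1)}$ defines an exact sequence
\[
0\to\Gcal_j\to\Gcal_{j+1}\to\Ocal_{U_H}\to0,
\]
which is exact on global sections by Theorem \ref{thm:ML}. So for $1\le i\le3$ the group $H^i(U,\Gcal_j)$ injects in $\varinjlim_jH^i(U,\Gcal_j)=H^i(U-U_H,\Ocal)=0$. Hence $H^i_Z(A)=0$ for $i\le4$. This means that $A$ has depth $\ge5$ at every prime in $Z$. Off $Z$ it has quotient singularities and so is Cohen-Macaulay.

The group $\G_1$ contains no reflections and preserves a constant volume form on $V$, which has weight $-7$. So the canonical module of $A$ is $A(7)$. We finish with an argument of Hartshorne and Ogus \cite{ho}. Let $B$ be a local ring of $\spec A$, of dimension $n$, whose punctured spectrum is Cohen-Macaulay. Since its canonical module is free, local duality shows that $H^i_{\mathfrak m}(B)$ is dual to $H^{n+1-i}_{\mathfrak m}(B)$ for $2\le i\le n-1$. As $n\le7$, depth $\ge5$ then implies that $B$ is Cohen-Macaulay. We apply this first at the generic points of $Z$. The locus where $A$ is not Cohen-Macaulay is closed and $\CC^\times$-invariant, so it consists at most of the vertex, and we apply the argument once more there. Thus $A$ is Gorenstein, and its direct summand $A^\G$ is Cohen-Macaulay.
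\end{proof}

\subsection*{The dimension formula}
We now have all the ingredients of the main result. Recall that $\ell$ was defined before Lemma \ref{lemma:hyp} and $\theta$ in \eqref{eq:theta}; both are finite sums of elementary counting functions.

\begin{theorem}\label{thm:dim}
Let $w,a,b$ be integers that are congruent modulo $4$, and put $k=(w-9a)/4$ and $m=(w+b-14a)/4$. The period map identifies $\Psi^aR_k^m$ with the space $A_w(a,b)$ of forms of weight $w$ that have order $\ge a$ along the nodal mirrors and order $\ge b$ along the hyperelliptic mirrors. Its dimension $d(k,m)$ is zero for $k<0$, and for $k\ge0$ it is given as follows.
\begin{enumerate}
\item[(i)] If $2m<3k$, then
\[
d(k,m)=\dim R_k-\sum_{0\le j<m}\dim S_j+\sum_{0<j<m-k}\ell(2j)-\theta(k,m).
\]
\item[(ii)] If $2m=3k$, then $d(k,m)=d(k-9,m-14)+p_{4,6,10,12}(k)$.
\item[(iii)] If $2m>3k$, then $d(k,m)=d(k-9,m-14)$.
\end{enumerate}
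\end{theorem}

The substitution in (ii) and (iii) raises $3k-2m$ by one, so that these rules determine $d(k,m)$ in all cases.

\begin{proof}
The identification is \eqref{eq:dict}, and (ii) and (iii) are Lemma \ref{lemma:large}. So assume $2m<3k$. If $m\le k$, then the last two terms in (i) vanish and the formula follows from Proposition \ref{prop:lead}.

Let $m>k$. Then $k\ge3$, and Lemma \ref{lemma:sections} and Proposition \ref{prop:lead} give
\[
\chi(D(k,k+1,0))=d(k,k+1)=\dim R_k-\sum_{j=0}^k\dim S_j .
\]
For $j>k$, the sequence \eqref{eq:les} and Lemma \ref{lemma:hyp}(ii) give
\[
\chi(D(k,j+1,0))=\chi(D(k,j,0))-\dim S_j+\ell(2j-2k).
\]
So the first three terms in (i) add up to $\chi(D(k,m,0))$. By Proposition \ref{prop:tails}, the whole right hand side is $\chi(D(k,m,q_0))$, where $q_0=\max(0,3m-4k)$. The inequalities $m>k$ and $2m<3k$ say precisely that $q_0<m-k$. Hence both parts of Lemma \ref{lemma:sections} apply, and this Euler characteristic equals $d(k,m)$.
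\end{proof}

In view of \eqref{eq:siegel}, we have also counted Siegel modular forms.

\begin{corollary}\label{cor:siegel}
Let $w$ be even and $n\ge0$. The space of Siegel modular forms of weight $w$ for $\operatorname{Sp}(6,\ZZ)$ that vanish to order $\ge n$ at infinity has dimension $d(w-9n,\frac32w-14n)$, as given by Theorem \ref{thm:dim}.
\end{corollary}

\begin{remark}
For $n=1$ and $w=12,14,\dots,28$ the formula gives
\[
1,\ 1,\ 3,\ 4,\ 6,\ 9,\ 14,\ 17,\ 27,
\]
which are the known dimensions of the spaces of cusp forms. For instance, $w=24$ corresponds to $(k,m)=(15,22)$. There $\theta=-26-8+10=-24$, and $d=509-635+116+24=14$.
\end{remark}

\begin{question}
We have not determined generators of $A$. Theorem \ref{thm:dim} gives the Hilbert function of the bigraded algebra $\bigoplus_{k,m}R_k^m$, from which both $A$ and the ring of Siegel modular forms of degree three can be extracted. What is a minimal system of generators of this bigraded algebra?
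\end{question}

\end{document}
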